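\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{exe}[theo]{Example}
\newtheorem{open}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

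\begin{document}

\title[Relaxation time in convex vessels]{On the relaxation time of a gas in a convex vessel at every Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time a gas needs to reach equilibrium in a convex vessel with thermalizing walls, up to factors which depend neither on the vessel nor on the mean free path. For the linearized Boltzmann equation with cutoff hard potentials and mean free path $\kappa$, in a vessel whose John ellipsoid has semi-axes $a_1\le\dots\le a_d$, this time is comparable to
$$\kappa+\frac{a_1^2}{\kappa}+\frac{a_d^2}{a_1^2/\kappa+a_1\log\left(2+\min(\kappa,a_2)/a_1\right)}.$$
For a collisionless gas with speeds bounded away from zero, it is comparable to $a_d^2/(a_1\log(2+a_2/a_1))$. No smoothness of the wall is assumed. As a consequence, in every sufficiently flat convex vessel, the spectral gap is much smaller at $\kappa=a_1$ than at suitable higher and lower pressures. This is a rigorous form of the Knudsen minimum.

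\noindent\textbf{Keywords:} Linearized Boltzmann equation; Diffuse reflection; Hypocoercivity; Knudsen diffusion; Knudsen minimum.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long time behaviour of the solutions to
\begin{subequations}\label{1}
\begin{equation}\label{1a}
\partial_tf+v\cdot\nabla_xf+\kappa^{-1}\cL f=0,\qquad (x,v)\in\Omega\times V,\quad t\ge0,
\end{equation}
under the Maxwell boundary condition
\begin{equation}\label{1b}
f(x,v)=(1-\beta(x))\,f\big(x,v-2(v\cdot n)n\big)+\beta(x)\,u(x),\qquad x\in\pO,\quad v\cdot n<0.
\end{equation}
\end{subequations}
Here $n=n(x)$ is the outward unit normal, $M$ is the equilibrium velocity distribution, and
\begin{equation}\label{eq:u}
u(x)=\mathsf{P}f(x):=\frac{\int_Vf(x,v)(v\cdot n)_+M\dd v}{\int_V(v\cdot n)_+M\dd v}.
\end{equation}
The choice $\beta\equiv1$ is diffuse reflection. We work in the following setting.

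\begin{hyp}\label{hyp}
The set $\Omega\subset\R^d$, $d\ge2$, is open, bounded and convex, and $\beta:\pO\to[\beta_0,1]$ is measurable, with $\beta_0>0$. Moreover, one of the following holds.
\begin{enumerate}
\item[(B)] \emph{(Linearized Boltzmann equation.)} $V=\R^d$, $M$ is the standard Gaussian density and $0<\kappa<\infty$. The operator $\cL=\nu(v)-K$ is real, self-adjoint in $L^2(M\dd v)$ and commutes with $v\mapsto-v$. The operator $K$ is bounded, and $\nu$ is comparable to $(1+|v|)^\gamma$ for some $\gamma\in[0,1]$. Finally $\ker\cL=\mathrm{Span}(1,v_1,\dots,v_d,|v|^2)$ and, for some $c>0$,
$$\int\cL f\,\bar f\,M\dd v\ge c\int\nu|f^\perp|^2M\dd v,$$
where $f^\perp$ is the component of $f$ orthogonal to $\ker\cL$.
\item[(F)] \emph{(Free transport without slow particles.)} $V=\{|v|\ge r_0\}$ with $r_0>0$, $M$ is the normalized restriction of the Gaussian to $V$, and $\cL=0$. We then put $\kappa=\infty$.
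\end{enumerate}
\end{hyp}

It is classical that (B) holds for hard spheres, for hard potentials with Grad's cutoff, and for the linearized BGK operator. Model (F) is the isothermal Maxwellian case of the problem studied by Lods and Mokhtar-Kharroubi \cite{LMK}. They proved that, for diffuse reflection and a smooth enough wall, removing the slow particles makes the semigroup eventually compact, so that it has a spectral gap $\lambda_\star>0$. They also pointed to collisional models as a further direction. In (B), collisions remove the slow particles and there is again a gap.

The question we address is how large this gap is, as a function of the shape of the vessel and of the pressure. It goes back to Knudsen \cite{Kn}, who observed that the conductance of a long channel first decreases and then increases as the pressure is lowered.

\subsection{Related literature}
Without collisions and with slow particles, convergence to equilibrium is only algebraic \cite{AG,Be,BF}. When speeds are bounded below it is exponential \cite{AG,LMK}, but the compactness method of \cite{LMK} gives no estimate of the rate. Under curvature assumptions, explicit bounds were obtained in \cite{Fe} for planar stochastic billiards, and in \cite{DV} for the chain of impact points.

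For (B), exponential decay in a fixed domain was proved in \cite{Guo,EGKM,BG}. The closest result to ours is that of Bernou, Carrapatoso, Mischler and Tristani \cite{BCMT}. It is constructive, covers general Maxwell conditions and keeps track of small values of $\kappa$. In all these works the constants depend on the domain in a way that is not determined.

The influence of the shape has been studied through limits in special geometries. A collisionless gas diffuses along a thin tube \cite{Ba}, and between parallel plates its diffusivity carries an additional logarithm \cite{BGT,Go}. For steady flows between infinite plates, the Knudsen minimum was computed in \cite{CD,OSA}, and the logarithmic growth of the flow rate at large $\kappa$ was analysed in \cite{CCLS,TF}. We know of no earlier estimate for \eqref{1} that is uniform in the shape of the vessel and sharp across these regimes.

\subsection{Our contribution}
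Let $E$ be the John ellipsoid of $\Omega$. We choose coordinates such that
\begin{equation}\label{eq:john}
E=\Big\{\sum_ix_i^2/a_i^2<1\Big\}\subset\Omega\subset dE,\qquad a_1\le a_2\le\dots\le a_d.
\end{equation}
Set
\begin{equation}\label{eq:K}
\Lambda=\log\Big(2+\frac{\min(\kappa,a_2)}{a_1}\Big),\qquad\cK=\frac{a_1^2}{\kappa}+a_1\Lambda,
\end{equation}
and define two time scales by
\begin{equation}\label{eq:T}
\begin{aligned}
\cT&=\kappa+\frac{a_1^2}{\kappa}+\frac{a_d^2}{\cK},&\qquad\cT_0&=\kappa+\frac{a_1^2}{\kappa}+a_d&\qquad&\text{in (B)},\\
\cT&=\frac{a_d^2}{\cK},&\cT_0&=a_d&&\text{in (F)}.
\end{aligned}
\end{equation}
The quantity $\cK$ plays the role of a diffusivity along the vessel.

Equation \eqref{1} defines a contraction semigroup $(U(t))_{t\ge0}$ on $\cH=L^2(\Omega\times V,M\dd x\dd v)$. Let $\A$ be its generator, $\mathbf P_0$ the orthogonal projection onto constants, and $\cH_0=\ker\mathbf P_0$. The relaxation time (compare \cite{EL}) and the spectral gap are
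$$\trel=\inf\big\{t:\|U(t)-\mathbf P_0\|_{\mathcal B(\cH)}\le\tfrac12\big\},\qquad\lambda_\star=-\sup\big\{\Re z:z\in\mathfrak S(\A|_{\cH_0})\big\},$$
where $\mathfrak S$ denotes the spectrum. Our main result is the following.

\begin{theo}\label{theo:main}
Under Assumptions \ref{hyp}, there are constants $c,C>0$, depending only on $d$, $\beta_0$, and $\cL$ or $r_0$, such that:
\begin{enumerate}
\item $\|U(t)-\mathbf P_0\|_{\mathcal B(\cH)}\le e^{\pi/2}\exp(-ct/\cT)$ for all $t\ge0$. In particular $\lambda_\star\ge c/\cT$.
\item $c\,\cT\le\trel\le C\,\cT$.
\item If $\cT\ge C\cT_0$, then $\A$ has a real spectral value in $[-C/\cT,-c/\cT]$. In particular $\lambda_\star\le C/\cT$.
\end{enumerate}
\end{theo}

For (B) the theorem contains five regimes. Write $\cT_F=a_d^2/(a_1\log(2+a_2/a_1))$ for the relaxation time of model (F). Up to constants, we have:
\begin{center}
\renewcommand{\arraystretch}{1.3}
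\begin{tabular}{lll}
mean free path&$\trel$&mechanism\\\hline
$\kappa\le a_1^2/a_d$&$a_1^2/\kappa$&viscous diffusion across the vessel\\
$a_1^2/a_d\le\kappa\le a_1$&$\kappa a_d^2/a_1^2$&Poiseuille flow along the vessel\\
$a_1\le\kappa\le a_2$&$a_d^2/(a_1\log(2+\kappa/a_1))$&long flights ended by collisions\\
$a_2\le\kappa\le\cT_F$&$\cT_F$&Knudsen diffusion\\
$\kappa\ge\cT_F$&$\kappa$&slow particles
\end{tabular}
\end{center}

\begin{cor}[Knudsen minimum]\label{cor}
In case (B), write $\lambda_\star=\lambda_\star(\kappa)$. There are $c,C>0$, depending only on $d,\beta_0,\cL$, such that in every convex vessel with $a_2\ge Ca_1$,
$$\min\big\{\lambda_\star(a_1^2/a_d),\,\lambda_\star(a_2)\big\}\ge c\log\Big(\frac{a_2}{a_1}\Big)\,\lambda_\star(a_1).$$
\end{cor}

We prove the decay through a resolvent estimate on the imaginary axis. Momentum and temperature are handled with the test functions of Esposito, Guo, Kim and Marra \cite{EGKM}. The difficulty is the density. The usual test function, the gradient of a Neumann potential, gives the diffusivity $a_1$, which is the right order only near the Knudsen minimum. Each side of the minimum requires its own argument.
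\begin{itemize}
\item For $\kappa\le a_1$ we use a Ne\v cas inequality localized at a scale set by the time frequency. Bogovski\u\i's operator, on which it rests, was used for hypocoercivity in \cite{DHHM}.
\item For $\kappa\ge a_1$ we show that each dyadic range of flight lengths between $a_1$ and $\sqrt{a_1\min(\kappa,a_2)}$ yields a Poincar\'e inequality by itself. The logarithm counts these ranges.
\end{itemize}
The lower bounds come from explicit test functions. The real spectral value comes from a Riccati inequality for the resolvent.

\subsection{Notations}
We write $X\lesssim Y$ if $X\le CY$ with $C$ as in Theorem \ref{theo:main}, and $X\asymp Y$ if also $Y\lesssim X$. The scalar product and norm of $\cH$, and of $L^2(\Omega)$, are $(\cdot,\cdot)$ and $\|\cdot\|$. We put $\langle f\rangle=\int_VfM\dd v$ and $\|f\|_\nu=\|\sqrt\nu f\|$, with $\nu=1$ in (F). The surface measure is $\mathrm d\pi$, and $\mathrm d\theta$ is the uniform probability on $\Sp$. The norm $\|\cdot\|_\Gamma$ is that of $L^2(\Gamma,|v\cdot n|M\dd v\dd\pi)$, where $\Gamma=\pO\times V$, and $\Gamma_\pm=\{\pm v\cdot n>0\}$. In (F), terms containing $\kappa^{-1}$ are absent.

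Since $a_1\Lambda\le2a_d$, either $a_1^2/\kappa\ge a_d$ or $\cK\le3a_d$. Hence
\begin{equation}\label{eq:T0}
a_d\le\cT_0\lesssim\cT.
\end{equation}

\subsection{Organization of the paper}
Section \ref{sec:prel} contains the functional setting and some elliptic estimates. Section \ref{sec:wall} gives two inequalities for functions on the wall. Theorem \ref{theo:main} and Corollary \ref{cor} are proved in Section \ref{sec:main}. Section \ref{sec:exam} gives examples and open problems. Appendix \ref{app} contains the proof of an averaging estimate needed only for (F).

\section{Preliminary results}\label{sec:prel}

\subsection{Functional setting}
We set $\A f=-v\cdot\nabla_xf-\kappa^{-1}\cL f$. The domain $D(\A)$ consists of the functions $f$ which are absolutely continuous along almost every line, satisfy \eqref{1b}, and have $\|f\|_\nu$, $\|f\|_\Gamma$ and $\|\A f\|$ finite. With $u$ as in \eqref{eq:u}, the dissipation is
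$$\cD=\cD(f)=\kappa^{-1}\|f^\perp\|_\nu^2+\|f-u\|_\Gamma^2.$$
Integration along lines gives Green's formula: for $f\in D(\A)$,
\begin{equation}\label{eq:green}
(\A f,\psi)=(f,v\cdot\nabla_x\psi)-\kappa^{-1}(\cL f,\psi)-\int_\Gamma f\bar\psi\,(v\cdot n)M\dd v\dd\pi,
\end{equation}
whenever $\|\psi\|_\nu$, $\|\psi\|_\Gamma$ and $\|\nu^{-1/2}v\cdot\nabla_x\psi\|$ are finite. We shall use three facts about its right-hand side.
\begin{itemize}
\item One has $\kappa^{-1}|(\cL f,\psi)|\lesssim(\cD/\kappa)^{1/2}\|\psi\|_\nu$.
\item The boundary term vanishes if $\psi$ depends on $x$ only.
\item If $\langle\psi\,v\cdot n\rangle=0$ on $\pO$, then $f$ may be replaced by $f-u$ in the boundary term, which is therefore at most $\cD^{1/2}\|\psi\|_\Gamma$.
\end{itemize}

\begin{lemme}\label{lem:gen}
The operator $\A$ generates a contraction semigroup on $\cH$ which preserves constants and $\cH_0$. With $\J f(x,v)=f(x,-v)$, one has for $f,h\in D(\A)$
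\begin{equation}\label{eq:diss}
\cD(f)\lesssim-\Re(\A f,f),\qquad(\A f,\J h)=(f,\J\A h).
\end{equation}
\end{lemme}

\begin{proof}
By \eqref{1b}, the restriction of $f-u$ to $\Gamma_-$ is $1-\beta$ times the specular image of its restriction to $\Gamma_+$. Therefore
$$\|f\|_{\Gamma_+}^2-\|f\|_{\Gamma_-}^2\ge\beta_0\|f-u\|_{\Gamma_+}^2\ge\tfrac12\beta_0\|f-u\|_\Gamma^2.$$
Together with the coercivity of $\cL$, this gives the first assertion in \eqref{eq:diss}. The second follows from \eqref{eq:green} with $\psi=\J h$. The boundary term cancels because $v\mapsto-v+2(v\cdot n)n$ is an involution of $\{v\cdot n>0\}$ which preserves $(v\cdot n)M\dd v$.

Since $K$ is bounded, generation follows if we can solve $(1+v\cdot\nabla_x+\nu/\kappa)f=g$ with \eqref{1b} for every $g\in\cH$. Given an incoming trace $h\in L^2(\Gamma_-)$, integrate along lines. The energy identity shows that $\|f\|_\nu$ and $\|f\|_{\Gamma_+}$ are finite. The outgoing trace is $e\tilde h$ plus a term depending on $g$ only. Here $\tilde h$ is $h$ transported isometrically to $\Gamma_+$, and $0\le e\le\exp(-\ell/|v|)$, where $\ell$ is the length of the flight.

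At every point of $\pO$, a fixed positive proportion of the outgoing flux measure corresponds to flights of bounded speed meeting the ball $B(0,a_1/2)$. These have $\ell\ge a_1$. By the Cauchy--Schwarz inequality, $\|\mathsf P(e\tilde h)\|_{\Gamma_+}\le q_0\|h\|_{\Gamma_-}$ for some $q_0<1$. The boundary operator $\mathsf H$ defined by the right-hand side of \eqref{1b} satisfies
$$\|\mathsf Hk\|_{\Gamma_-}^2\le(1-\beta_0)^2\|k\|_{\Gamma_+}^2+\big(1-(1-\beta_0)^2\big)\|\mathsf Pk\|_{\Gamma_+}^2.$$
Thus $h\mapsto\mathsf H(e\tilde h)$ is a strict contraction, and \eqref{1b} can be solved. Finally, $\A1=0$ and $(\A f,1)=0$.
\end{proof}

We shall apply the following result in $\cH_0$.

\begin{theo}[{\cite[Theorem 1.3]{Wei}}]\label{theo:wei}
Let $\A$ generate a contraction semigroup on a Hilbert space. Assume that $\|(i\omega-\A)f\|\ge\lambda\|f\|$ for all $\omega\in\R$ and all $f\in D(\A)$. Then $\|e^{t\A}\|\le e^{\pi/2-\lambda t}$ for $t\ge0$.
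\end{theo}

\subsection{Elliptic estimates in convex sets}
Since $\Omega$ lies in a slab of width $2da_1$, we have $\|\varphi\|\lesssim a_1\|\nabla\varphi\|$ on $H_0^1(\Omega)$. By the Payne--Weinberger inequality \cite{PW}, $\|\varphi\|\lesssim a_d\|\nabla\varphi\|$ if $\varphi\in H^1(\Omega)$ has mean zero. In a convex set, a solution of $-\Delta\varphi=h\in L^2$ with homogeneous Dirichlet or Neumann condition satisfies $\|\nabla^2\varphi\|\le\|h\|$; see \cite[Chapter 3]{Gr}.

For $\varphi\in H^1(\Omega)$ and $0<\e\le\frac12$, one also has
\begin{equation}\label{eq:trace}
a_1\|\varphi\|_{L^2(\pO)}^2+\e^{-1}\|\varphi\|_{L^2(\Omega\setminus(1-\e)\Omega)}^2\lesssim\|\varphi\|^2+a_d\|\varphi\|\,\|\nabla\varphi\|.
\end{equation}
Indeed, the divergence theorem bounds $\int_{\partial(t\Omega)}|\varphi|^2x\cdot n\dd\pi$ by the right-hand side for every $t\le1$. For the first term, take $t=1$ and use $x\cdot n\ge a_1$. For the second, integrate over $(1-\e,1)$ against $\mathrm dt/t$.

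\begin{lemme}\label{lem:necas}
Let $p,F,G$ be square integrable scalar, vector and matrix fields such that $\nabla p=F+\div G$ in $\Omega$. Then
\begin{equation}\label{eq:necas}
\inf_{c\in\mathbb C}\|p-c\|\lesssim a_d\|F\|+\frac{a_d}{a_1}\|G\|.
\end{equation}
Moreover, for each $\e\in(0,\frac12]$ there is $p_\e\in H^1(\Omega)$ such that
\begin{equation}\label{eq:necas2}
\|p-p_\e\|+\e a_d\|\nabla p_\e\|\lesssim\e a_d\|F\|+\frac{a_d}{a_1}\|G\|.
\end{equation}
\end{lemme}

\begin{proof}
We recall Bogovski\u\i's theorem \cite[Lemma III.3.1]{Ga}. On a convex set which contains a unit ball and has diameter at most $D$, every $h\in L^2$ of mean zero equals $\div w$ for some $w\in H_0^1$ with $\|w\|_{H^1}\le C(d,D)\|h\|$.

Let $B\subset\Omega$ be an open convex set which contains a translate of $\e E$ and lies in a translate of $4d\e E$. Transport the theorem by the matrix $\e\,\mathrm{diag}(a_i)$. This gives $w\in H^1_0(B)$ with $\div w=h$, $\|w\|\lesssim\e a_d\|h\|$ and $\|\nabla w\|\lesssim(a_d/a_1)\|h\|$. Choose $h=p-c_B$, where $c_B$ is the mean of $p$ on $B$, and test the equation with $w$. We get
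\begin{equation}\label{eq:local}
\int_B|p-c_B|^2\lesssim\int_B\Big(\e^2a_d^2|F|^2+\frac{a_d^2}{a_1^2}|G|^2\Big).
\end{equation}
The case $B=\Omega$, $\e=1$ is \eqref{eq:necas}.

Let $\zeta$ be the image under $\mathrm{diag}(a_i)$ of a fixed smooth probability density supported in the unit ball. Put
$$p_\e(z)=\int p\big((1-\e)z+\e y\big)\zeta(y)\dd y,\qquad z\in\Omega.$$
Differentiating, and integrating the term in $\div G$ by parts in $y$, we obtain $\|\nabla p_\e\|\lesssim\|F\|+(\e a_1)^{-1}\|G\|$.

For $x\in\Omega$, let $B_x=\Omega\cap(x+2d\e E)$ and $B_x'=\Omega\cap(x+4d\e E)$. Both sets contain $(1-\e)x+\e E$, so they have measure $\asymp|\e E|$. If $z\in B_x$, then $(1-\e)z+\e E\subset B_x'$. Jensen's inequality then gives
$$\int_{B_x}|p-p_\e|^2\lesssim\int_{B_x'}|p-c_{B_x'}|^2.$$
Apply \eqref{eq:local} to $B_x'$ and integrate over $x\in\Omega$. Since the relations $z\in B_x$ and $z\in B'_x$ are symmetric in $x$ and $z$, this yields \eqref{eq:necas2}.
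\end{proof}

\section{Two inequalities for functions on the wall}\label{sec:wall}

\subsection{Changes of variables}
An oriented chord of $\Omega$ has a direction $\theta$, an entry point $x_-$, an exit point $x_+$ and a length $\ell$. We use the measure $\mathrm d\mu=\mathrm dy\dd\theta$ on chords, where $y\in\theta^\perp$ is the projection of the chord. The classical formulas of integral geometry (see e.g.\ \cite[Section 3.1]{LMK}) read
\begin{equation}\label{eq:mu}
\mathrm d\mu=|\theta\cdot n(x_\pm)|\dd\pi(x_\pm)\dd\theta=\frac{|(x_+-x_-)\cdot n(x_+)|\,|(x_+-x_-)\cdot n(x_-)|}{|\Sp|\,\ell^{d+1}}\dd\pi(x_+)\dd\pi(x_-).
\end{equation}
Moreover, $\mathrm dx\dd\theta$ is the product of $\mathrm d\mu$ and arclength. For $u\in L^2(\pO)$ we write $u_\pm=u(x_\pm)$. We also regard $u_-$ and $\ell$ as functions of $(x,\theta)$, or of $(x,v)$, by means of the chord through $x$ in that direction.

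\subsection{A Poincar\'e inequality with a logarithmic gain}
Let $\Theta=\{\theta\in\Sp:\theta_1\le-\frac12\}$. By \eqref{eq:john}, a chord with direction in $\Theta$ has length at most $4da_1$.

\begin{propo}\label{prop:log}
There is $Q_0=Q_0(d)\ge4d$ with the following property. Let $Q_0\le Q\le a_2/a_1$, $\Lambda=\log(2+Q)$ and $\e=\Lambda^{-2}$. For every $u\in L^2(\pO)$ there is $c\in\mathbb C$ such that
$$\int_{(1-\e)\Omega}\int_\Theta|u_--c|^2\dd\theta\dd x\lesssim\frac{a_d^2}{a_1\Lambda}\int_{\ell\le Qa_1}|u_+-u_-|^2\dd\mu.$$
\end{propo}

\begin{proof}
By scaling, we may take $a_1=1$. Denote the last integral by $\cE$. We choose $Q_0$ so large that
$$\e\le\tfrac12,\qquad8\sqrt Q\le\e Q,\qquad16d\le\e Q,\qquad2\sqrt Q+2d\le Q.$$
Write $x=(x_1,y)$ and
$$\Omega=\{(x_1,y):y\in\Sigma,\ b_-(y)<x_1<b_+(y)\}.$$
The set $\Sigma\subset\R^{d-1}$ is convex and contains $B(0,Q)$. The functions $b_+$ and $-b_-$ are concave, and $|b_\pm|\le d$. Set $u^\pm(y)=u(b_\pm(y),y)$.

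The thickness $s=b_+-b_-$ is concave and $s(0)\ge2$. Hence $s\ge2(1-|y|_\Sigma)$, where $|\cdot|_\Sigma$ is the gauge of $\Sigma$. Let $\Sigma'=(1-\e/2)\Sigma$. For $y\in\Sigma'$, the ball $B(y,\e Q/2)$ lies in $\Sigma$. By concavity,
\begin{equation}\label{eq:geom}
s(y)\ge\e,\qquad|\nabla b_\pm(y)|\le\frac{4d}{\e Q}\le\frac14,\qquad s(y')\ge\frac{s(y)}2\ \text{ if }|y'-y|\le\frac{\e Q}4.
\end{equation}

\emph{Step 1: choice of a flight length.} Let $x=(b_+(y),y)$ and $x'=(b_-(y'),y')$. The concavity of $b_+$ gives
$$(x-x')\cdot n(x)\dd\pi(x)=\big[b_+(y)+\nabla b_+(y)\cdot(y'-y)-b_-(y')\big]\dd y\ge s(y')\dd y.$$
In the same way, $(x'-x)\cdot n(x')\dd\pi(x')\ge s(y)\dd y'$. For dyadic $t\in[1,\sqrt Q]$, define
$$\cE_t=t^{-d-1}\iint_{t<|y-y'|<2t}s(y)s(y')\,|u^+(y)-u^-(y')|^2\dd y\dd y'.$$
The chords involved have length at most $2t+2d\le Q$, and different values of $t$ involve disjoint sets of chords. Thus \eqref{eq:mu} gives $\sum_t\cE_t\lesssim\cE$. There are $\asymp\Lambda$ terms in the sum, so we can fix $t$ such that $\cE_t\lesssim\cE/\Lambda$.

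\emph{Step 2: smoothing.} Let $\zeta$ be a smooth probability density on $\R^{d-1}$ supported in $\{1<|z|<2\}$. Let $\zeta_t=t^{1-d}\zeta(\cdot/t)$ and $w=\zeta_t*u^-$. Since $2t\le\e Q/4$, the function $w$ is smooth on $\overline{\Sigma'}$. Using $\int\zeta_t=1$ and $\int\nabla\zeta_t=0$, we find
$$|w(y)-u^+(y)|^2+t^2|\nabla w(y)|^2\lesssim t^{1-d}\int_{t<|y-y'|<2t}|u^-(y')-u^+(y)|^2\dd y'.$$
Multiply by $s(y)^2$, integrate over $\Sigma'$ and use \eqref{eq:geom}. This gives
\begin{equation}\label{eq:w}
\int_{\Sigma'}s^2|\nabla w|^2\lesssim\cE_t,\qquad\int_{\Sigma'}|w-u^+|^2\lesssim\frac{t^2}{\e^2}\cE_t\le Q^2\cE_t\le a_d^2\cE_t.
\end{equation}

\emph{Step 3: a Hardy--Poincar\'e inequality} (compare \cite{BS}). In this step, norms are those of $L^2(\Sigma')$. Put $\delta=1-|y|_{\Sigma'}$, so that $\delta\le s/2$ and $\div(\delta y)=d\,\delta-1$. Integrating by parts against $|w-c|^2$, we obtain for any constant $c$
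$$\|w-c\|\le d\,\|\delta(w-c)\|+2\|\delta\,y\cdot\nabla w\|.$$
The part of the first term where $\delta\le1/(2d)$ is absorbed by the left-hand side. The set $\{\delta>1/(2d)\}$ is convex. Let $c$ be the mean of $w$ on this set and apply the Poincar\'e inequality there. It follows that $\|w-c\|\lesssim a_d\|s\nabla w\|$. With \eqref{eq:w}, we conclude that
\begin{equation}\label{eq:top}
\int_{\Sigma'}|u^+-c|^2\dd y\lesssim a_d^2\cE_t\lesssim\frac{a_d^2}{\Lambda}\cE.
\end{equation}

\emph{Step 4: conclusion.} Consider a chord with direction $\theta\in\Theta$ which meets $(1-\e)\Omega$. Its length is at most $4d$, so it stays above $\Sigma'$. By the slope bound in \eqref{eq:geom}, it enters $\Omega$ through the graph of $b_+$, on which $|\theta\cdot n|\dd\pi\le2\dd y$. Hence the integral to be estimated is bounded by a constant times the left-hand side of \eqref{eq:top}.
\end{proof}

\subsection{An averaging estimate}
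In (F), no collision compares the different velocities present at a point. The next result shows that the wall does so. It is proved in Appendix \ref{app}.

\begin{propo}\label{prop:av}
Let $u\in L^2(\pO)$ and $\Psi(x)=\int_{\Sp}u_-(x,\theta)\dd\theta$. Then
$$\int_\Omega\int_{\Sp}|u_--\Psi|^2\dd\theta\dd x\lesssim a_d\int|u_+-u_-|^2\dd\mu.$$
\end{propo}

\section{Main results}\label{sec:main}

In Subsections \ref{ss:1} to \ref{ss:3}, we fix $\omega\in\R$ and $f\in D(\A)\cap\cH_0$. We set
$$g=(i\omega-\A)f,\qquad\rho=\langle f\rangle,\qquad m=\langle vf\rangle,$$
and
$$R^2=\cT\|g\|\,\|f\|+\cT^2\|g\|^2,\qquad R_0^2=\cT_0\|g\|\,\|f\|+\cT_0^2\|g\|^2.$$
By \eqref{eq:diss}, $\cD\lesssim\|g\|\,\|f\|$. Together with \eqref{eq:T0}, this gives
\begin{equation}\label{eq:R}
\cT\big(\cD+a_d\|g\|^2\big)\lesssim R^2,\qquad\cT_0\big(\cD+a_d\|g\|^2\big)\lesssim R_0^2\lesssim R^2.
\end{equation}
Our aim is to prove that $\|f\|\lesssim R$. Note that $\rho$ has mean zero, and that \eqref{eq:green} gives the mass balance
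\begin{equation}\label{eq:mass}
i\omega(\rho,\varphi)=(m,\nabla\varphi)+(\langle g\rangle,\varphi),\qquad\varphi\in H^1(\Omega).
\end{equation}

\subsection{Dependence on the velocity}\label{ss:1}
Put $r_0=1$ in (B), and let $I=[r_0,2r_0]$. Define $W=\{(x,v):\ell\le\kappa,\ |v|\in I\}$ in (B), and $W=\Omega\times V$ in (F).

\begin{lemme}\label{lem:flight}
With $u=\mathsf Pf$, one has
\begin{equation}\label{eq:flight}
\int_{\ell\le\kappa}\big(|u_+-u_-|^2+\min(1,\omega^2\ell^2)|u_-|^2\big)\dd\mu\lesssim\cD+a_d\|g\|^2,
\end{equation}
and $\|\mathbf 1_W(f-u_-)\|\lesssim R_0$.
\end{lemme}

\begin{proof}
We have $(i\omega+v\cdot\nabla_x)f=h:=g-\kappa^{-1}\cL f$. In (B), $\nu$ is bounded on $W$, so in both cases $\|\mathbf 1_Wh\|^2\lesssim\|g\|^2+\cD/\kappa$. On $W$, the flight time $\tau=\ell/|v|$ satisfies $\tau\lesssim\min(\kappa,a_d)$. For $0\le s\le\tau$, Duhamel's formula gives
\begin{equation}\label{eq:duh}
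f(x_-+sv,v)=e^{-i\omega s}f(x_-,v)+r(s),\qquad|r(s)|^2\le\tau\int_0^\tau|h(x_-+s'v,v)|^2\dd s'.
\end{equation}
Integrate over the flights in $W$ with respect to the flux measure. The integral of $\sup_s|r(s)|^2$ is $\lesssim\cD+a_d\|g\|^2$. Take $s=\tau$ in \eqref{eq:duh}, and replace the two traces of $f$ by $u_\pm$ at a cost $\lesssim\cD$. We obtain
$$\int_{\ell\le\kappa}\int_I\big|u_+-e^{-i\omega\ell/\sigma}u_-\big|^2\dd\sigma\dd\mu\lesssim\cD+a_d\|g\|^2.$$

For $\sigma$ uniform in $I$, the variance of $e^{-ia/\sigma}$ is $\gtrsim\min(1,a^2)$. Indeed, it is continuous and positive for $a\ne0$, is of order $a^2$ near $0$, and tends to $1$ at infinity. The inner integral above therefore controls $\min(1,\omega^2\ell^2)|u_-|^2$. By the triangle inequality, it also controls $|u_+-u_-|^2$. This proves \eqref{eq:flight}.

Finally, \eqref{eq:duh} gives
$$f-u_-=r(s)+e^{-i\omega s}\big(f(x_-,v)-u_-\big)+(e^{-i\omega s}-1)u_-.$$
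Integrating in $s$ costs a factor $\lesssim a_d$. Hence $\|\mathbf 1_W(f-u_-)\|^2\lesssim a_d(\cD+a_d\|g\|^2)\lesssim R_0^2$.
\end{proof}

\begin{lemme}\label{lem:micro}
One has $\|f-\rho\|\lesssim R_0+R_0^{1/4}\|f\|^{3/4}$.
\end{lemme}

\begin{proof}
In (F), Lemma \ref{lem:flight} and Proposition \ref{prop:av} give $\|f-\rho\|\le\|f-\Psi\|\lesssim R_0$.

In (B), we may assume that $R_0\le\|f\|$. Write $f=\rho+m\cdot v+\frac12T(|v|^2-d)+f^\perp$. By the definition of $\cT_0$,
\begin{equation}\label{eq:errors}
\|f^\perp\|+a_1(\cD/\kappa)^{1/2}+(a_d\cD)^{1/2}+a_d\|g\|\lesssim R_0.
\end{equation}
Let $\varphi$ and $w$ vanish on $\pO$ and solve $-\Delta\varphi=T$ and $-\Delta w=m$. By Section \ref{sec:prel},
\begin{equation}\label{eq:dir}
a_1^{-1}\|\nabla\varphi\|+\|\nabla^2\varphi\|+a_d^{-1/2}\|\nabla\varphi\|_{L^2(\pO)}\lesssim\|T\|,
\end{equation}
and the same holds for the pair $(w,m)$.

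The functions $(|v|^2-d)\varphi$ and $v\cdot w$ vanish on $\Gamma$ and belong to $\ker\cL$. Use them in \eqref{eq:green}. Since $(T,\varphi)=\|\nabla\varphi\|^2$ and $(m,w)=\|\nabla w\|^2$, we get
\begin{equation}\label{eq:omega}
|\omega|\big(\|\nabla\varphi\|+\|\nabla w\|\big)\lesssim\|f\|+a_1\|g\|\lesssim\|f\|.
\end{equation}

Next take $\psi=(|v|^2-d-2)\,v\cdot\nabla\varphi$. Since $\langle(|v|^2-d-2)v_iv_j\rangle=0$, this function is orthogonal to $\ker\cL$ and $\langle\psi\,v\cdot n\rangle=0$. Computing Gaussian moments,
$$(f,v\cdot\nabla_x\psi)=-(d+2)\|T\|^2+O(\|f^\perp\|\,\|T\|).$$
Insert this in \eqref{eq:green}, whose left-hand side equals $i\omega(f^\perp,\psi)-(g,\psi)$. By \eqref{eq:errors}--\eqref{eq:omega},
$$\|T\|^2\lesssim\|f^\perp\|\,\|f\|+R_0\|T\|\lesssim R_0\|f\|.$$

Finally take $\psi=\sum_{i,j}B_{ij}\,\partial_iw_j$, where
$$B_{ij}=v_iv_j-\delta_{ij}-\tfrac12\delta_{ij}(|v|^2-d).$$
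This function is even in $v$ and has zero velocity average. Hence $\langle\psi\,v\cdot n\rangle=0$ and $|(f,\psi)|\lesssim(\|T\|+\|f^\perp\|)\|\nabla w\|$. The identity
$$\langle B_{ij}v_kv_l\rangle=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}$$
gives $(f,v\cdot\nabla_x\psi)=-\|m\|^2+O(\|f^\perp\|\,\|m\|)$. As before, we deduce
$$\|m\|^2\lesssim(\|T\|+\|f^\perp\|)\|f\|+R_0\|m\|\lesssim R_0^{1/2}\|f\|^{3/2}.\qedhere$$
\end{proof}

\subsection{Estimates of the density}\label{ss:2}
Set $N=R+R^{1/4}\|f\|^{3/4}$. We know that
\begin{equation}\label{eq:N}
\|f-\rho\|+\|m\|+a_d\|g\|\lesssim N.
\end{equation}

\begin{lemme}\label{lem:dense}
If $\kappa\le a_1$, then $\|\rho\|\lesssim N$.
\end{lemme}

\begin{proof}
Here $\cK\asymp a_1^2/\kappa$, so $\cT\gtrsim\kappa a_d^2/a_1^2$ and $(a_d/a_1)\|f^\perp\|\lesssim R$. The pressure $p=\rho+T$ satisfies $\|p-\rho\|\lesssim N$. The momentum balance reads
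$$\nabla p=F+\div G,\qquad F=-i\omega m+\langle vg\rangle,\qquad G=-\langle v\otimes v\,f^\perp\rangle.$$
If $|\omega|a_d\le2$, then \eqref{eq:necas} gives $\inf_c\|p-c\|\lesssim N$. This suffices, because $\rho$ has mean zero.

Otherwise, apply \eqref{eq:necas2} with $\e=1/(|\omega|a_d)$. This gives
$$\|\rho-p_\e\|+|\omega|^{-1}\|\nabla p_\e\|\lesssim N.$$
By \eqref{eq:mass} with $\varphi=p_\e$,
$$|(\rho,p_\e)|\le|\omega|^{-1}\big(\|m\|\,\|\nabla p_\e\|+\|g\|\,\|p_\e\|\big)\lesssim N^2+N\|\rho\|.$$
Therefore $\|\rho\|^2\lesssim N^2+N\|\rho\|$.
\end{proof}

\begin{lemme}\label{lem:rare}
If $a_1\le\kappa\le\infty$, then $\|\rho\|\lesssim N$.
\end{lemme}

\begin{proof}
Here $\cK\asymp a_1\Lambda$, so \eqref{eq:R} gives
\begin{equation}\label{eq:D}
\cD+a_d\|g\|^2\lesssim\frac{a_1\Lambda}{a_d^2}R^2.
\end{equation}
For $h\in L^2(\Omega)$ of mean zero, let $\varphi_h$ be the solution of mean zero of $-\Delta\varphi_h=h$, $\partial_n\varphi_h=0$. Then $\|\nabla\varphi_h\|\lesssim a_d\|h\|$ and $\|\nabla^2\varphi_h\|\le\|h\|$. By \eqref{eq:trace},
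$$\|\nabla\varphi_h\|_{L^2(\pO)}^2\lesssim\frac{a_d}{a_1}\|\nabla\varphi_h\|\,\|h\|.$$
The function $\psi=v\cdot\nabla\varphi_h$ satisfies $\cL\psi=0$ and $\langle\psi\,v\cdot n\rangle=0$. Moreover,
$$(f,v\cdot\nabla_x\psi)=-\langle v_1^2\rangle(\rho,h)+O(N\|h\|),\qquad|(f,\psi)|\lesssim N\|\nabla\varphi_h\|.$$
Thus \eqref{eq:green} and \eqref{eq:D} give
\begin{equation}\label{eq:star}
|(\rho,h)|\lesssim N\Big(\|h\|+|\omega|\,\|\nabla\varphi_h\|+\big(\Lambda a_d^{-1}\|\nabla\varphi_h\|\,\|h\|\big)^{1/2}\Big).
\end{equation}
Let $Q=\min(\kappa,a_2)/a_1$, and let $Q_0$ be as in Proposition \ref{prop:log}.

\emph{Case 1: $Q\le Q_0$ or $|\omega|a_d\ge\Lambda$.} Take $h=\rho$. Using $\varphi_\rho$ in \eqref{eq:mass}, we get $|\omega|\,\|\nabla\varphi_\rho\|\lesssim N$. Consequently, $\Lambda a_d^{-1}\|\nabla\varphi_\rho\|$ is $\lesssim\|\rho\|$ if $Q\le Q_0$, and is $\lesssim N$ if $|\omega|a_d\ge\Lambda$. In both situations, \eqref{eq:star} implies $\|\rho\|\lesssim N$.

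\emph{Case 2: $Q>Q_0$ and $|\omega|a_d<\Lambda$.} Let $\e=\Lambda^{-2}$ and $S=\Omega\setminus(1-\e)\Omega$. We first estimate $\rho$ on $S$. Let $h$ be $\rho\mathbf 1_S$ minus its mean. Then $(\rho,h)=\|\rho\mathbf 1_S\|^2$ and $\|h\|\le\|\rho\mathbf 1_S\|$. By \eqref{eq:trace} and the Poincar\'e inequality,
$$\|\nabla\varphi_h\|^2=(\rho\mathbf 1_S,\varphi_h)\lesssim\sqrt\e\,a_d\,\|\rho\mathbf 1_S\|\,\|\nabla\varphi_h\|.$$
Hence $\|\nabla\varphi_h\|\lesssim\Lambda^{-1}a_d\|\rho\mathbf 1_S\|$, and \eqref{eq:star} gives $\|\rho\mathbf 1_S\|\lesssim N$.

To estimate $\rho$ on $(1-\e)\Omega$, apply Proposition \ref{prop:log} to $u=\mathsf Pf$. Since $Qa_1\le\kappa$, \eqref{eq:flight} and \eqref{eq:D} provide a constant $c$ such that
$$\int_{(1-\e)\Omega}\int_\Theta|u_--c|^2\dd\theta\dd x\lesssim R^2.$$
If $v/|v|\in\Theta$ and $|v|\in I$, then $(x,v)\in W$, because $\ell\le4da_1\le\kappa$. Write
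$$\rho-c=(\rho-f)+(f-u_-)+(u_--c)$$
and average the square over these velocities. By \eqref{eq:N} and Lemma \ref{lem:flight}, we get $\|\rho-c\|_{L^2((1-\e)\Omega)}\lesssim N$.

Since $\rho$ has mean zero, the two estimates imply $|c|\,|\Omega|^{1/2}\lesssim N$. Hence $\|\rho\|\lesssim N$.
\end{proof}

\subsection{Semigroup decay}\label{ss:3}
\begin{proof}[Proof of Theorem \ref{theo:main} (1)]
Lemmas \ref{lem:micro}, \ref{lem:dense} and \ref{lem:rare} give $\|f\|\lesssim R+R^{1/4}\|f\|^{3/4}$. Hence $\|f\|\lesssim R$, and the definition of $R$ yields
$$\|f\|\lesssim\cT\,\|(i\omega-\A)f\|\qquad\text{for all }\omega\in\R,\ f\in D(\A)\cap\cH_0.$$
We conclude with Theorem \ref{theo:wei}.
\end{proof}

\subsection{Lower bounds on the relaxation time}
Let $X=x_d-\mathbf P_0x_d$. By \eqref{eq:john}, $\|X\|^2\asymp a_d^2|\Omega|$. The next lemma corrects $x_d$ into an almost conserved quantity.

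\begin{lemme}\label{lem:test}
There is $c_0>0$ with the following property. Assume that $\kappa\cK\le c_0a_d^2$ in (B), or that $a_1\le c_0a_d$ in (F). Then there is a real function $\psi$ such that $\|\psi-x_d\|\le\frac12\|X\|$ and
\begin{equation}\label{eq:test}
|(\A f,\psi)|^2\lesssim\cK\,|\Omega|\,\cD(f)\qquad\text{for all }f\in D(\A).
\end{equation}
\end{lemme}

\begin{proof}
Let $k=\max(\kappa,a_1)$ and $q(v)=\sum_iv_i^2/a_i^2$. We take $\psi=x_d+\chi$, where
$$\chi=-\alpha\,\frac{v_d}{q(v)+k^{-2}}\sum_i\frac{x_iv_i}{a_i^2}$$
and $\alpha\asymp1$ is chosen below. The function $\chi$ is even in $v$. By \eqref{eq:john}, $\chi^2\lesssim v_d^2/(q+k^{-2})$.

\emph{The boundary term.} The integral $\int_{\pO}|\theta\cdot n|\dd\pi$ is twice the measure of the projection of $\Omega$ along $\theta$. Comparing with $dE$, we get $\int_{\pO}|v\cdot n|\dd\pi\lesssim|\Omega|\sqrt{q(v)}$. Therefore
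$$\|\chi\|_\Gamma^2\lesssim a_1|\Omega|\,\Big\langle\frac{v_d^2}{|v_1|+b}\Big\rangle,\qquad b=\frac{a_1|v_2|}{a_2}+\frac{a_1}{k}.$$
Integration in $v_1$ produces a factor $\lesssim\log(2+1/b)\lesssim\Lambda+|\log|v_2||$. Thus $\|\chi\|_\Gamma^2\lesssim a_1\Lambda|\Omega|$. The boundary term in \eqref{eq:green} is therefore bounded as required in \eqref{eq:test}.

\emph{Case (F).} Take $\alpha=1$. Since $k=\infty$, we have $v\cdot\nabla_x\psi=0$, and \eqref{eq:test} follows. Using $q\ge v_1^2/a_1^2+v_d^2/a_d^2$ and integrating in $v_1$, we get $\|\chi\|^2\lesssim a_1a_d|\Omega|$. This is at most $\frac14\|X\|^2$ if $c_0$ is small.

\emph{Case (B).} Put $\eta=(1+k^2q)^{-1}$, so that $\eta\le(1+k^2v_1^2/a_1^2)^{-1}$. Then
$$\langle v_d^2\eta\rangle\le\langle(1+v_1^2)^{-1}\rangle<1,\qquad\langle\nu v_d^2\eta\rangle\lesssim a_1/k.$$
Take $\alpha=(1-\langle v_d^2\eta\rangle)^{-1}$. The function $v\cdot\nabla_x\psi=v_d(1-\alpha+\alpha\eta)$ is orthogonal to $v_d$ by the choice of $\alpha$. It is orthogonal to the other generators of $\ker\cL$ by parity. Its squared norm is $\lesssim|\Omega|a_1/k$. Hence
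$$|(f,v\cdot\nabla_x\psi)|^2\lesssim\frac{a_1}{k}|\Omega|\,\|f^\perp\|^2\lesssim a_1|\Omega|\,\cD.$$
Moreover, $\chi^2\lesssim k^2v_d^2\eta$, so that $\|\chi\|_\nu^2\lesssim a_1k|\Omega|\lesssim\kappa\cK|\Omega|$. This gives $\kappa^{-2}|(\cL f,\psi)|^2\lesssim\cK|\Omega|\cD$, which proves \eqref{eq:test}. It also gives $\|\chi\|\le\frac12\|X\|$ if $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (2)]
The upper bound follows from (1). For the lower bound we use two observations.

First, if $0\ne f\in D(\A)\cap\cH_0$, then $\|U(t)f-f\|\le t\|\A f\|$. Hence $\trel\ge\|f\|/(2\|\A f\|)$. In (B), take $f=\zeta(x)b(v)$ with $\zeta\in C_c^\infty(\Omega)$ and $b$ odd, and let the support of $b$ shrink to $0$. This gives $\trel\gtrsim\kappa$. In (F), take $f=\zeta(x/a_1)v_1$ with a fixed $\zeta\in C_c^\infty(B(0,1))$. This gives $\trel\gtrsim a_1$.

Second, suppose that $|(\A f,\psi)|^2\le B\,\cD(f)$ for all $f\in D(\A)$. By \eqref{eq:diss}, $\int_0^\infty\cD(U(s)f)\dd s\lesssim\|f\|^2$. Hence
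$$|(U(t)f-f,\psi)|\lesssim\sqrt{Bt}\,\|f\|,$$
and this extends to all $f\in\cH$ by density. The choice $f=\psi-\mathbf P_0\psi$ shows that
\begin{equation}\label{eq:lower}
\trel\gtrsim\|\psi-\mathbf P_0\psi\|^2/B.
\end{equation}

In (B), let $\psi=v\cdot w(x/a_1)$, where $w\in C_c^\infty(B(0,1))$ is a fixed nonzero divergence-free field. Then $\cL\psi=0$, and $v\cdot\nabla_x\psi$ is orthogonal to $\ker\cL$. We may thus take $B\asymp\kappa a_1^{-2}\|\psi\|^2$, and \eqref{eq:lower} gives $\trel\gtrsim a_1^2/\kappa$.

It remains to show that $\trel\gtrsim a_d^2/\cK$. Under the hypothesis of Lemma \ref{lem:test}, this follows from \eqref{eq:lower}. If that hypothesis fails, then $a_d^2/\cK\lesssim\kappa$ in (B) and $a_d^2/\cK\lesssim a_1$ in (F). These bounds on $\trel$ have already been proved.
\end{proof}

\subsection{A real spectral value}
\begin{proof}[Proof of Theorem \ref{theo:main} (3)]
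Assume that $\cT/\cT_0$ is large. Then $\cT\asymp a_d^2/\cK$, and the hypothesis of Lemma \ref{lem:test} holds. We work in $\cH_0$. Put $h=X/\|X\|$. For real $z$ such that $-z$ is in the resolvent set of $\A$, define
$$f_z=(-\A-z)^{-1}h,\qquad\phi(z)=(f_z,h)\in\R.$$
By (1), $z=0$ is admissible. By \eqref{eq:diss} and Lemma \ref{lem:test},
$$\phi(0)=-(\A f_0,f_0)\gtrsim\cD(f_0)\gtrsim\frac{|(h,\psi)|^2}{\cK|\Omega|}\ge\frac{\|X\|^2}{4\cK|\Omega|}.$$
Thus $\phi(0)\ge c_1\cT$, where $c_1>0$ has the same dependence as the constants of the theorem.

Suppose that $[-z_1,0]$ lies in the resolvent set, with $z_1=3/(c_1\cT)$. Since $\J h=h$, the symmetry in \eqref{eq:diss} gives
$$\phi'(z)=\big((-\A-z)^{-1}f_z,\J h\big)=(f_z,\J f_z)\ge\|f_z\|^2-2\|f_z-\langle f_z\rangle\|^2.$$
Let $z\in[0,z_1]$ be such that $\phi(z)\ge c_1\cT$. Then $\|f_z\|\ge\phi(z)\ge c_1\cT$, so that
$$\|\A f_z\|\le1+z\|f_z\|\lesssim\|f_z\|/\cT.$$
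Lemma \ref{lem:micro}, applied to $f_z$ with $\omega=0$, gives
$$\|f_z-\langle f_z\rangle\|\lesssim(\cT_0/\cT)^{1/8}\|f_z\|.$$
If $\cT/\cT_0$ is large enough, the left-hand side is at most $\frac12\|f_z\|$, and then $\phi'(z)\ge\frac12\phi(z)^2$.

It follows that $\phi\ge c_1\cT$ and $\phi'\ge\frac12\phi^2$ on all of $[0,z_1]$. Hence $1/\phi(z_1)\le1/(c_1\cT)-z_1/2<0$, a contradiction. The spectrum therefore meets $[-z_1,0)$, and we conclude with (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\kappa=a_1$, we have $\cT\asymp a_d^2/a_1$ and $\cT_0\asymp a_d$. Theorem \ref{theo:main} (3) applies if $a_2/a_1$ is large, and gives $\lambda_\star(a_1)\lesssim a_1/a_d^2$. By Theorem \ref{theo:main} (1),
$$\lambda_\star(a_1^2/a_d)\gtrsim\frac1{a_d},\qquad\lambda_\star(a_2)\gtrsim\frac{a_1\log(a_2/a_1)}{a_d^2}.$$
Since $a_d/a_1\ge\log(a_2/a_1)$, the result follows.
\end{proof}

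\section{Examples and open problems}\label{sec:exam}

\begin{exe}
Let $d=3$. For a tube of radius $a$ and length $L\gg a$, we have $\cK\asymp a+a^2/\kappa$. This is the sum of the Knudsen and Poiseuille diffusivities. For a pillbox of height $a$ and radius $L$, model (F) relaxes in a time $\asymp L^2/(a\log(L/a))$, in agreement with the anomalous scaling of \cite{BGT,Go}. By Theorem \ref{theo:main}, the same orders of magnitude hold for needles, cones, lenses and wedges with the same John axes, however sharp their edges.
\end{exe}

\begin{exe}
Consider (F) with $\beta\equiv1$ and $\pO$ of class $\mathcal C^{1,\alpha}$, $\alpha>\frac12$. By \cite[Theorem 1.3 and Section 5]{LMK}, the semigroup is eventually compact in $L^1(M\dd x\dd v)$, and it converges there at any exponential rate smaller than its spectral gap $\lambda^{(1)}$.

This gap equals $\lambda_\star$. Indeed, \eqref{eq:diss} gives $U(t)^*=\J U(t)\J$. The decay in $L^1$ thus passes to $L^\infty$ by duality and to $\cH$ by interpolation, so $\lambda_\star\ge\lambda^{(1)}$. Conversely, each eigenvalue in $L^1$ has a bounded adjoint eigenfunction. Its image under $\J$ is an eigenfunction in $\cH$, so $\lambda_\star\le\lambda^{(1)}$. For convex vessels, the rate left undetermined in \cite{LMK} therefore satisfies
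$$\lambda^{(1)}\gtrsim\frac{a_1\log(2+a_2/a_1)}{a_d^2},$$
and the reverse inequality holds as soon as $a_d/a_1$ is large.
\end{exe}

The estimate of $\trel$ in Theorem \ref{theo:main} is two-sided for all values of the parameters. The estimate of $\lambda_\star$ is two-sided only when $\cT\ge C\cT_0$.

\begin{open}
Does $\lambda_\star\asymp1/\cT$ hold without this restriction?
\end{open}

\begin{open}
In a tube with $a_2\asymp a_1$, the Knudsen minimum changes the conductance only by a bounded factor, which our estimates cannot detect. Does $\lambda_\star(\kappa)$ have a local minimum near $\kappa\asymp a_1$ in every sufficiently long convex tube?
\end{open}

\appendix

\section{Proof of Proposition \ref{prop:av}}\label{app}

The proof combines the Fourier slice theorem with the $L^2$ computation behind velocity averaging \cite{GLPS}. Let $D\lesssim a_d$ be the diameter of $\Omega$, and let $\cE=\int|u_+-u_-|^2\dd\mu$. Consider the vector measure $\sigma=u\,n\dd\pi$ on $\R^d$. Define its solenoidal part $b$ by
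$$\hat b(\xi)=\hat\sigma(\xi)-\frac{\xi\,(\xi\cdot\hat\sigma(\xi))}{|\xi|^2}.$$
By \eqref{eq:mu}, the projection of $\theta\cdot\sigma$ onto $\theta^\perp$ has density $u_+-u_-$, extended by zero to lines which miss $\Omega$. The Fourier transform of this density at $\xi\in\theta^\perp$ is $\theta\cdot\hat\sigma(\xi)=\theta\cdot\hat b(\xi)$. Apply Plancherel's theorem and exchange the integrals over $\theta$ and over $\xi\perp\theta$. This gives
\begin{equation}\label{eq:slice}
\cE=c_d\int_{\R^d}|\hat b(\xi)|^2\frac{\mathrm d\xi}{|\xi|},\qquad c_d>0.
\end{equation}

For $x\in\R^d$, define $F(x,\theta)$ as follows. It equals $u_-$ on the chord in direction $\theta$, and $u_--u_+$ on the same line beyond the exit point. It vanishes before the entry point and on lines which miss $\Omega$. Then $\theta\cdot\nabla_xF=-\theta\cdot\sigma$ in the sense of distributions. Its average over directions is the double layer potential
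$$\Psi(x)=\int F(x,\theta)\dd\theta=\int_{\pO}u(y)\frac{(y-x)\cdot n(y)}{|\Sp|\,|x-y|^d}\dd\pi(y),$$
which extends the function $\Psi$ of the statement to $\R^d$. Thus $\hat\Psi=i\xi\cdot\hat\sigma/|\xi|^2$ and $\nabla\Psi=b-\sigma$. Consequently,
$$\theta\cdot\nabla_x(\Psi-F)=\theta\cdot b.$$

Set $H(x,\theta)=(\Psi-F)(x,\theta)-(\Psi-F)(x-D\theta,\theta)$. Its Fourier transform in $x$ is $(\theta\cdot\hat b)\int_0^De^{-is\theta\cdot\xi}\dd s$. Since $\hat b(\xi)\perp\xi$, integration in the variable $s=\theta\cdot\xi/|\xi|$ gives
$$\int|\hat H(\xi,\theta)|^2\dd\theta\lesssim|\hat b(\xi)|^2\int_{-1}^1(1-s^2)^{\frac{d-1}2}\,\frac{\sin^2(D|\xi|s/2)}{|\xi|^2s^2}\dd s\lesssim D\,\frac{|\hat b(\xi)|^2}{|\xi|}.$$
By \eqref{eq:slice}, $\iint|H|^2\dd x\dd\theta\lesssim D\cE$.

If $x\in\Omega$, the point $x-D\theta$ lies outside $\overline\Omega$ and before the entry point. Therefore
$$u_-(x,\theta)-\Psi(x)=-H(x,\theta)-\Psi(x-D\theta).$$
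It remains to bound the last term. Let $\varrho(z)=\int\mathbf 1_\Omega(z+D\theta')\dd\theta'$. This is an average of translates of $\mathbf 1_\Omega$, so its integral along any line is at most $D$. For $z\notin\overline\Omega$, we have $|F(z,\theta)|\le|u_+-u_-|$, where the right-hand side is evaluated on the line through $z$ with direction $\theta$. By Jensen's inequality,
$$\int_\Omega\int|\Psi(x-D\theta)|^2\dd\theta\dd x=\int_{\R^d\setminus\overline\Omega}\varrho\,|\Psi|^2\dd z\le\iint\varrho(z)\,|u_+-u_-|^2\dd z\dd\theta\le D\cE.$$
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AG} K. Aoki, F. Golse, On the speed of approach to equilibrium for a collisionless gas, \emph{Kinet. Relat. Models} 4 (2011), 87--107.

\bibitem{Ba} H. Babovsky, On Knudsen flows within thin tubes, \emph{J. Stat. Phys.} 44 (1986), 865--878.

\bibitem{Be} A. Bernou, A semigroup approach to the convergence rate of a collisionless gas, \emph{Kinet. Relat. Models} 13 (2020), 1071--1106.

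\bibitem{BCMT} A. Bernou, K. Carrapatoso, S. Mischler, I. Tristani, Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 40 (2023), 287--338.

\bibitem{BF} A. Bernou, N. Fournier, A coupling approach for the convergence to equilibrium for a collisionless gas, \emph{Ann. Appl. Probab.} 32 (2022), 764--811.

\bibitem{BS} H. P. Boas, E. J. Straube, Integral inequalities of Hardy and Poincar\'e type, \emph{Proc. Amer. Math. Soc.} 103 (1988), 172--176.

\bibitem{BGT} C. B\"orgers, C. Greengard, E. Thomann, The diffusion limit of free molecular flow in thin plane channels, \emph{SIAM J. Appl. Math.} 52 (1992), 1057--1075.

\bibitem{BG} M. Briant, Y. Guo, Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions, \emph{J. Differential Equations} 261 (2016), 7000--7079.

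\bibitem{CD} C. Cercignani, A. Daneri, Flow of a rarefied gas between two parallel plates, \emph{J. Appl. Phys.} 34 (1963), 3509--3513.

\bibitem{CCLS} C.-C. Chen, I-K. Chen, T.-P. Liu, Y. Sone, Thermal transpiration for the linearized Boltzmann equation, \emph{Comm. Pure Appl. Math.} 60 (2007), 147--163.

\bibitem{DV} A. B. Dieker, S. S. Vempala, Stochastic billiards for sampling from the boundary of a convex set, \emph{Math. Oper. Res.} 40 (2015), 888--901.

\bibitem{DHHM} H. Dietert, F. H\'erau, H. Hutridurga, C. Mouhot, Quantitative geometric control in linear kinetic theory, arXiv:2209.09340.

\bibitem{EL} A. Eberle, F. L\"orler, Non-reversible lifts of reversible diffusion processes and relaxation times, arXiv:2402.05041.

\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim, R. Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, \emph{Comm. Math. Phys.} 323 (2013), 177--239.

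\bibitem{Fe} N. F\'etique, Explicit speed of convergence of the stochastic billiard in a convex set, arXiv:1901.02742.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{Go} F. Golse, Anomalous diffusion limit for the Knudsen gas, \emph{Asymptot. Anal.} 17 (1998), 1--12.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{Kn} M. Knudsen, Die Gesetze der Molekularstr\"omung und der inneren Reibungsstr\"omung der Gase durch R\"ohren, \emph{Ann. Phys.} 333 (1909), 75--130.

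\bibitem{LMK} B. Lods, M. Mokhtar-Kharroubi, On eventual compactness of collisionless kinetic semigroups with velocities bounded away from zero, arXiv preprint, 2021.

\bibitem{OSA} T. Ohwada, Y. Sone, K. Aoki, Numerical analysis of the Poiseuille and thermal transpiration flows between two parallel plates on the basis of the Boltzmann equation for hard-sphere molecules, \emph{Phys. Fluids A} 1 (1989), 2042--2049.

\bibitem{PW} L. E. Payne, H. F. Weinberger, An optimal Poincar\'e inequality for convex domains, \emph{Arch. Ration. Mech. Anal.} 5 (1960), 286--292.

\bibitem{TF} S. Takata, H. Funagane, Poiseuille and thermal transpiration flows of a highly rarefied gas: over-concentration in the velocity distribution function, \emph{J. Fluid Mech.} 669 (2011), 242--259.

\bibitem{Wei} D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, \emph{Sci. China Math.} 64 (2021), 507--518.

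\end{thebibliography}

\end{document}
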